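\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Forbidden configurations at separated scales:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Castro-Silva proved that, when non-degenerate configurations of at most $d$ points are forbidden at widely separated scales in $\R^d$ or on $\Sph^d$, the largest density of a set avoiding all of them is asymptotically the product of the individual largest densities. We give one short proof for both spaces. It uses no Fourier transform, spherical harmonics, supersaturation or covering theorem. We take a weak limit of nearly optimal sets and observe that the small configurations bound its height while the large one bounds its support. The key step is an application of Cauchy--Schwarz, which works because the length of a random chord of a circle has a probability density.
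\end{abstract}

\section{Introduction}

This paper concerns the following question: if a set has to avoid several patterns of very different sizes, do these requirements interact?

Fix an integer $d \geq 2$. A \emph{configuration} is a nonempty finite set of points, and a set \emph{avoids} it if it contains no congruent copy of it. The \emph{independence density} $\m_{\R^d}(P_1, \dots, P_n)$ is the supremum of
$$\overline{d}(A) = \limsup_{T \to \infty} \frac{|A \cap [-T, T]^d|}{(2T)^d}$$
over the measurable sets $A \subseteq \R^d$ avoiding each of the configurations $P_1, \dots, P_n$.

The subject began with two-point configurations. Furstenberg, Katznelson and Weiss~\cite{FKW} showed by ergodic theory that a planar set of positive upper density realizes all large distances. Falconer and Marstrand~\cite{FM} found a geometric proof, and Quas~\cite{Quas} a probabilistic one. Bourgain~\cite{Bourgain} used Fourier analysis to extend the result to \emph{admissible} configurations, meaning affinely independent sets of at most $d$ points in $\R^d$. Bukh~\cite{Bukh} then proved that the densities multiply when distances are forbidden at separated scales; another treatment, through completely positive programming, is in~\cite[Section~10]{DOV}. The common generalization of the theorems of Bourgain and Bukh is the main result of Castro-Silva~\cite{CS}:

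\begin{thm}[Asymptotic independence in space] \label{thm:space}
For admissible $P_1, \dots, P_n \subset \R^d$,
$$\m_{\R^d}(t_1 P_1, \dots, t_n P_n) \longrightarrow \prod_{i=1}^n \m_{\R^d}(P_i) \qquad \text{as } t_2/t_1, \dots, t_n/t_{n-1} \to \infty.$$
\end{thm}

The same paper treats the unit sphere $\Sph^d \subset \R^{d+1}$. There $\m_{\Sph^d}$ is defined with the uniform probability measure in place of upper density, and admissible means linearly independent with at most $d$ points. For $0 < t \leq 1$, the dilate $tP$ of an admissible configuration is congruent to a subset of $\Sph^d$, with which we identify it.

\begin{thm}[Asymptotic independence on the sphere] \label{thm:sphere}
For admissible $P_1, \dots, P_n \subset \Sph^d$ and $\eps > 0$, there is an increasing function $\phi: (0,1] \to (0,1]$ such that
$$\bigg| \m_{\Sph^d}(t_1 P_1, \dots, t_n P_n) - \prod_{i=1}^n \m_{\Sph^d}(t_i P_i) \bigg| \leq \eps$$
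for all $t_1, \dots, t_n \in (0,1]$ with $t_{i+1} \leq \phi(t_i)$ for $1 \leq i < n$.
\end{thm}

The proofs in~\cite{CS} are the only ones we know for configurations of more than two points. The Euclidean proof starts from the Fourier decay of spherical measures. It derives a counting lemma, weak$^*$ continuity, two supersaturation statements and a zooming-out property. The spherical proof builds a similar chain on spherical harmonics and the asymptotics of Gegenbauer polynomials, and also needs dense cap packings. Our aim is to replace both by a single elementary argument.

\subsection{Outline of the paper}

Take nearly optimal sets $A_j$ avoiding a fixed admissible $P$ together with smaller and smaller configurations, and let $f$ be a weak$^*$ limit of the $A_j$. If the independence density of the small configurations tends to $b$, then $f \leq b$ almost everywhere. Moreover, $f$ is essentially carried by a set avoiding $P$. Bounding $\int f$ by height times support gives the product formula.

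Section~\ref{sec:space} carries this out in $\R^d$. Lemma~\ref{lem:local} bounds the height, and Lemmas~\ref{lem:removal} and~\ref{lem:counting} control the support. Section~\ref{sec:sphere} checks that the same proof applies on $\Sph^d$. Section~\ref{sec:conclusion} records a by-product and some open problems.

Several ingredients come from earlier work. Separating the top scale from the others, periodizing, and intersecting random translates are taken from Bukh~\cite{Bukh}. Averaging one vertex over the stabilizer of the others before applying Cauchy--Schwarz goes back to Bourgain~\cite{Bourgain}. Weak limits were used for such problems in~\cite{Bukh, Morris, DP, CS}. In particular, Lemma~\ref{lem:counting} is a uniform version of the weak$^*$ continuity lemmas of~\cite{CS}, whose telescoping step we keep. Lemma~\ref{lem:removal} adapts the union bound behind the zero-measure removal lemmas of that paper. Using a second moment in place of Fourier decay has a precedent in the proof of Quas~\cite{Quas} for distances, and the smoothing effect of convolving spherical measures is classical (see~\cite{Ragozin}).

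The savings come from three changes. We prove weak$^*$ continuity directly, in a way that does not depend on the space. We take the weak limit in the theorem itself, which makes supersaturation and zooming out unnecessary. Finally, we replace cap packings by a single cut-and-paste, of the kind used in~\cite{CS} to study extremizers.

\subsection{Some remarks on notation}

We write $|A|$ for the measure of $A$, and identify sets with their indicator functions. All sets and functions are Borel. This loses nothing, since a measurable set becomes Borel after a null set is deleted. The symbols $\E$ and $\mathbb{P}$ refer to uniformly distributed variables.

A \emph{family} $\cF$ is a collection of configurations of bounded diameter, and $\diam \cF$ is the supremum of their diameters. We write $\m(\cF)$ for the independence density when all its members are forbidden, and $\m(\cP, \cF)$ for $\m(\cP \cup \cF)$. If some $P_i$ is a single point, then all the densities compared in Theorems~\ref{thm:space} and~\ref{thm:sphere} vanish. We therefore assume that admissible configurations have at least two points.

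\section{Configurations in Euclidean space} \label{sec:space}

Let $X = \R^d$ and let $G$ be its group of isometries $x \mapsto z + Tx$. Its Haar measure is $d\mu = dz\,dT$, where $dT$ is the invariant probability measure on the orthogonal group. For $E \subseteq X$ put $E^r = \{x \in X: \dist(x, E) \leq r\}$.

Call $P$ \emph{$\eta$-admissible} if it has between $2$ and $d$ points, $\diam P \leq 1/\eta$, and each of its points is at distance at least $\eta$ from the affine hull of the others. Every admissible configuration is $\eta$-admissible for all small $\eta > 0$.

We list the geometric facts that will be used, so that we can later check them on the sphere.
\begin{itemize}
\item[(G1)] The group $G$ acts continuously by measure-preserving isometries, and the congruent copies of $P$ are the sets $gP$. The measure $\mu$ is right-invariant, and $\int_G u(gp)\,d\mu(g) = \int_X u$ for all $p \in X$ and $u \in L^1(X)$.

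\item[(G2)] For $0 < s < \diam X$, the stabilizer of $x$ is compact and acts transitively on $\{y \in X: \|x - y\| = s\}$. If $M_s u(x)$ denotes the mean of $u$ over this sphere, then polar coordinates give $\int_X u = \int_0^{\diam X} M_s u(x)\, \omega(s)\,ds$ for a positive function $\omega$.

\item[(G3)] If $P$ is $\eta$-admissible and $v \in P$, there are rotations $R_\theta \in G$, for $\theta \in \R/2\pi\mathbb{Z}$, which fix every other point of $P$ and move $v$ by the angle $\theta$ along a circle of radius $\rho \in [\eta, 1/\eta]$.

\item[(G4)] For each $r > 0$ there are compact sets $W$ of positive measure with $|W^r|/|W|$ arbitrarily close to $1$.
\end{itemize}
In (G2) we have $\omega(s) = c_d s^{d-1}$, and in (G4) we can take large balls. For (G3), note that the affine hull $L$ of $P \setminus \{v\}$ has codimension at least two. Let $p$ be the point of $L$ nearest to $v$, and choose a plane through $p$ and $v$ orthogonal to $L$. Let $R_\theta$ rotate this plane about $p$ and act trivially in the orthogonal directions. Then $\rho = \|v - p\|$ lies between $\eta$ and $\diam P$.

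We first compare $\m(\cF)$ with its local version
$$\alpha_{\cF}(E) = \sup\{|A|: A \subseteq E \text{ avoids } \cF\}.$$

\begin{lem}[Local bounds] \label{lem:local}
If $E \subseteq X$ is bounded and $\diam \cF \leq r$, then
$$\m(\cF)\,|E| \leq \alpha_{\cF}(E) \leq \m(\cF)\,|E^r|.$$
\end{lem}

\begin{proof}
If $B$ avoids $\cF$, then so does $E \cap (B - x)$ for every $x$. Hence
$$\alpha_{\cF}(E) \geq \E_{x \in [-T,T]^d} |E \cap (B - x)| = \int_E \frac{|B \cap (y + [-T,T]^d)|}{(2T)^d}\,dy.$$
The upper limit of the right side as $T \to \infty$ is $\overline{d}(B)|E|$, which proves the first inequality.

For the second, let $A \subseteq E$ avoid $\cF$. Take $\Lambda = N\mathbb{Z}^d$ with $N > \diam E + 2r$, and let $m' \leq \m(\cF)$ be the supremum of the densities of $\Lambda$-periodic sets avoiding $\cF$. If $B$ is such a set, then so is
$$(A + \Lambda) \cup \big((B + x) \setminus (E^r + \Lambda)\big),$$
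because points in different translates of $A$, or on different sides of this union, are more than $r$ apart. Averaging its density over $x \in [0, N]^d$ gives
$$|A|N^{-d} + \overline{d}(B)\big(1 - |E^r|N^{-d}\big) \leq m'.$$
Letting $\overline{d}(B) \to m'$, we obtain $|A| \leq m'|E^r|$.
\end{proof}

The rest of this section uses only (G1)--(G4) and Lemma~\ref{lem:local}, except for one rescaling in the final proof. For $f: X \to [0,1]$ of bounded support, we count copies of $P$ by
$$I_P(f) = \int_G \prod_{v \in P} f(gv)\,d\mu(g).$$
By (G1), this depends only on the congruence class of $P$, and $I_P(A) = 0$ whenever $A$ avoids $P$. The next lemma goes in the opposite direction.

\begin{lem}[Removal] \label{lem:removal}
Let $f: X \to [0,1]$ vanish outside a compact set $W$, and let $\eps > 0$. There are $B \subseteq W$ and $c > 0$ such that $\int_{W \setminus B} f \leq \eps$ and $B$ avoids every configuration $P$ of at most $d$ points with $I_P(f) < c$.
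\end{lem}

\begin{proof}
Take $\tau \in (0,1]$ with $\tau|W| \leq \eps/2$, and let $S = \{f \geq \tau\}$. Since $G$ acts continuously on $L^1(X)$, the identity has a compact neighbourhood $U$ such that $|S \setminus g^{-1}S| \leq \eps/(4d)$ for all $g \in U$. Define
$$B = \Big\{x \in S:\ \mathbb{P}_{g \in U}(gx \notin S) \leq \frac{1}{2d}\Big\}.$$
The integral of this probability over $x \in S$ is at most $\eps/(4d)$, so $|S \setminus B| \leq \eps/2$ by Markov's inequality. Thus $\int_{W \setminus B} f \leq \tau|W| + |S \setminus B| \leq \eps$.

Suppose that $B$ contains a copy of $P$. By the union bound, at least half of the elements of $U$ send this whole copy into $S$. Therefore $I_P(f) \geq \tau^d \mu(U)/2$, and we take this number as $c$.
\end{proof}

\subsection{Random chords and the Counting Lemma}

We now show that the count of an admissible configuration passes to weak$^*$ limits. Recall that $f_j \to f$ weak$^*$ means $\int f_j K \to \int f K$ for all $K \in L^1(X)$.

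\begin{lem}[Counting Lemma] \label{lem:counting}
Let $f_j, f: X \to [0,1]$ vanish outside a compact set $W$, and suppose that $f_j \to f$ weak$^*$. Then $I_P(f_j) \to I_P(f)$, uniformly over all $\eta$-admissible $P$.
\end{lem}

\begin{proof}
Write $h_j = f_j - f$. Changing one factor at a time expresses $I_P(f_j) - I_P(f)$ as a sum of at most $d$ terms of the form
$$\Delta = \int_G F(g)\, h_j(gv)\,d\mu(g).$$
Here $v \in P$, and $F(g)$ is a product of one factor $f_j(gu)$ or $f(gu)$ for each $u \in P \setminus \{v\}$. There is at least one factor, so $\int_G F^2\,d\mu \leq |W|$.

Take $R_\theta$ and $\rho$ from (G3). Since $F(gR_\theta) = F(g)$, right-invariance lets us replace $h_j(gv)$ by $\E_\theta\, h_j(gR_\theta v)$. Cauchy--Schwarz then gives
\begin{equation} \label{eq:cs}
\Delta^2 \leq |W|\; \E_{\theta, \theta'} \int_G h_j(gR_\theta v)\, h_j(gR_{\theta'} v)\,d\mu(g).
\end{equation}
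If $p, q \in X$ are at distance $s \in (0, \diam X)$, then averaging over the stabilizer of $p$ shows that
$$\int_G h_j(gp)\, h_j(gq)\,d\mu(g) = \int_G h_j(gp)\, M_s h_j(gp)\,d\mu(g) = \int_X h_j(x)\, M_s h_j(x)\,dx.$$
In \eqref{eq:cs} the distance is $s = 2\rho\,|\sin((\theta - \theta')/2)|$, the length of a random chord. It has the probability density
$$\kappa_\rho(s) = \frac{2}{\pi\sqrt{4\rho^2 - s^2}} \quad (0 < s < 2\rho), \qquad \kappa_\rho(s) = 0 \quad \text{otherwise}.$$
By (G2), the function $K_{x,\rho}(y) = \kappa_\rho(\|x - y\|)/\omega(\|x - y\|)$ is a probability density on $X$, and $\int M_s h_j(x)\,\kappa_\rho(s)\,ds = \int_X h_j K_{x,\rho}$. So \eqref{eq:cs} implies
\begin{equation} \label{eq:kernel}
\Delta^2 \leq |W| \int_W \sup_{\rho \in J} \bigg| \int_X h_j(y)\, K_{x,\rho}(y)\,dy \bigg|\,dx,
\end{equation}
where $J = \{\rho \in [\eta, 1/\eta]: 2\rho \leq \diam X\}$. This bound does not depend on $P$.

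Fix $x$. We have $\|K_{x,\rho} - K_{x,\rho'}\|_1 = \|\kappa_\rho - \kappa_{\rho'}\|_1$, and $\kappa_\rho(s) = \rho^{-1}\kappa_1(s/\rho)$ depends continuously on $\rho$ in $L^1(\R)$. Hence $\{K_{x,\rho}: \rho \in J\}$ is compact in $L^1(X)$. The bounded sequence $h_j$ tends to zero against each member of this compact set, and therefore uniformly on it. Thus the supremum in \eqref{eq:kernel} tends to zero for every $x$. It is at most $1$, so dominated convergence completes the proof.
\end{proof}

\subsection{Results on the independence density}

The lower bound in the product formula needs only the local bounds.

\begin{lem}[Supermultiplicativity] \label{lem:super}
Any two families satisfy $\m(\cP, \cF) \geq \m(\cP)\,\m(\cF)$.
\end{lem}

\begin{proof}
Let $r \geq \diam(\cP \cup \cF)$, let $W$ be compact, and let $A \subseteq W$ avoid $\cP$. By Lemma~\ref{lem:local},
$$\m(\cF)|A| \leq \alpha_{\cF}(A) \leq \alpha_{\cP \cup \cF}(W) \leq \m(\cP, \cF)|W^r|.$$
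By the same lemma, the supremum of $|A|$ is at least $\m(\cP)|W|$. Now apply (G4).
\end{proof}

Both main theorems follow from the next statement, in which the small configurations are arbitrary.

\begin{thm}[Two scales] \label{thm:two}
For all $\eta, \eps > 0$ there is $r > 0$ such that
$$0 \leq \m(\cP, \cF) - \m(\cP)\,\m(\cF) \leq \eps$$
for every family $\cP$ of $\eta$-admissible configurations and every family $\cF$ with $\diam \cF \leq r$.
\end{thm}

\begin{proof}
The first inequality is Lemma~\ref{lem:super}. If no $r$ works for the second, there are families $\cP_j$ of $\eta$-admissible configurations and families $\cF_j$ with $\diam \cF_j \leq 1/j$ such that
$$\m(\cP_j, \cF_j) > \m(\cP_j)\,\m(\cF_j) + \eps.$$
By (G4), fix a compact $W$ of positive measure with $|W^{1/\eta}| \leq (1 + \eps/3)|W|$. Lemma~\ref{lem:local} provides sets $A_j \subseteq W$ which avoid $\cP_j \cup \cF_j$ and have measure at least $(\m(\cP_j)\,\m(\cF_j) + \eps)|W|$. The unit ball of $L^\infty(W)$ is weak$^*$ sequentially compact. Along a subsequence we thus have $\m(\cP_j) \to a$, $\m(\cF_j) \to b$ and $A_j \to f$ weak$^*$, where $f: X \to [0,1]$ vanishes outside $W$. In particular,
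\begin{equation} \label{eq:mass}
\int_W f \geq (ab + \eps)|W|.
\end{equation}

\emph{The height of $f$.} For every compact $E \subseteq W$, Lemma~\ref{lem:local} gives
$$\int_E f = \lim_j |A_j \cap E| \leq \lim_j \m(\cF_j)\,|E^{1/j}| = b|E|.$$
Applying this to compact subsets of $\{f > b\}$ shows that $f \leq b$ almost everywhere.

\emph{The support of $f$.} Take $B$ and $c$ from Lemma~\ref{lem:removal}, with $\int_{W \setminus B} f \leq \eps|W|/3$. We have $I_P(A_j) = 0$ for all $P \in \cP_j$. By the Counting Lemma, once $j$ is large, $I_P(f) < c$ for all $P \in \cP_j$. Then $B$ avoids $\cP_j$, so $|B| \leq \m(\cP_j)|W^{1/\eta}|$ by Lemma~\ref{lem:local}. In the limit, $|B| \leq a(1 + \eps/3)|W|$.

Since $ab \leq 1$, the two bounds give
$$\int_W f \leq b|B| + \frac{\eps}{3}|W| \leq \Big(ab + \frac{2\eps}{3}\Big)|W|,$$
which contradicts \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
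Let $\eps > 0$. Choose $\eta$ so that every $P_i$ is $\eta$-admissible, and take $r$ from Theorem~\ref{thm:two} with error $\eps/n$. Suppose that all ratios $t_{i+1}/t_i$ are at least $\max\{1, 1/(r\eta)\}$. Then $(t_l/t_i)P_l$ has diameter at most $r$ whenever $l < i$. Independence densities do not change when all the configurations are dilated by $1/t_i$, so for $2 \leq i \leq n$ we get
$$0 \leq \m(t_1P_1, \dots, t_iP_i) - \m(P_i)\,\m(t_1P_1, \dots, t_{i-1}P_{i-1}) \leq \eps/n.$$
All the densities lie in $[0,1]$, and $\m(t_1P_1) = \m(P_1)$. By induction, $\m(t_1P_1, \dots, t_nP_n)$ is within $\eps$ of $\prod_i \m(P_i)$.
\end{proof}

\section{Configurations on the sphere} \label{sec:sphere}

Now let $X = \Sph^d$, with its uniform probability measure and the distance inherited from $\R^{d+1}$. Let $G$ be the orthogonal group of $\R^{d+1}$ and $\mu$ its Haar probability measure. In the definition of $\eta$-admissibility, replace the affine hull by the linear span.

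The four geometric facts remain true. Congruent subsets of $\Sph^d$ have the same Gram matrix and so differ by an element of $G$; the rest of (G1) is the invariance of $\mu$. Fact (G2) holds with $\omega(s) = c_d' s^{d-1}(1 - s^2/4)^{(d-2)/2}$ on $(0,2)$. For (G3), the linear span $L$ of $P \setminus \{v\}$ has codimension at least two in $\R^{d+1}$. The rotations constructed before fix $L$, hence the origin, and so belong to $G$. For (G4), take $W = \Sph^d$.

\subsection{From the sphere to its subsets}

It remains to establish the local bounds. Periodization is not needed here.

\begin{proof}[Proof of Lemma~\ref{lem:local} on $\Sph^d$]
Let $B$ avoid $\cF$, and let $g \in G$ be random. The set $E \cap gB$ avoids $\cF$ and has mean measure $|E||B|$, which gives the first inequality.

If $A \subseteq E$ avoids $\cF$, then so does $A \cup (gB \setminus E^r)$, because points in different parts are more than $r$ apart. Taking its mean measure, we find
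$$|A| + |B|(1 - |E^r|) \leq \m(\cF).$$
Letting $|B| \to \m(\cF)$ gives $|A| \leq \m(\cF)|E^r|$.
\end{proof}

Lemmas~\ref{lem:removal}--\ref{lem:super} and Theorem~\ref{thm:two} therefore hold on $\Sph^d$, with the proofs already given.

\subsection{Results on the spherical independence density}

Let $P \subset \Sph^d$ be $\eta$-admissible, and let $e$ be a unit vector orthogonal to all its points. For $0 < t \leq 1$, the set
$$\big\{tv + \sqrt{1 - t^2}\,e:\ v \in P\big\}$$
lies on $\Sph^d$ and is congruent to $tP$. Orthogonal projection onto $e^\perp$ sends its points to the points $tv$ and does not increase distances. Each of its points is thus at distance at least $t\eta$ from the span of the others. In other words, $tP$ is $t\eta$-admissible.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Choose $\eta$ so that every $P_i$ is $\eta$-admissible. For $t \in (0,1]$, let $r(t)$ be the supremum of those $r \in (0,1]$ for which Theorem~\ref{thm:two} holds with parameters $t\eta$ and $\eps/n$. The function $r(t)$ is positive. It is also nondecreasing, because the class of $t\eta$-admissible configurations shrinks as $t$ grows. Hence $\phi(t) = t\,r(t)/3$ is positive and increasing, with $\phi(t) < t$.

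Suppose that $t_{i+1} \leq \phi(t_i)$ for $1 \leq i < n$. For $l > i$ we then have $\diam(t_lP_l) \leq 2t_{i+1} < r(t_i)$. Since $t_iP_i$ is $t_i\eta$-admissible, it follows that
$$0 \leq \m(t_iP_i, \dots, t_nP_n) - \m(t_iP_i)\,\m(t_{i+1}P_{i+1}, \dots, t_nP_n) \leq \eps/n$$
for $1 \leq i < n$. Combining these inequalities as in the Euclidean case proves the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:two} applies to families, so both proofs are unchanged if each $P_i$ is replaced by a finite family of admissible configurations. This covers Bukh's theorem on finite sets of distances. In Theorem~\ref{thm:space}, the configurations at the smallest scale need not be admissible.
\end{remark}

\section{Concluding remarks and open problems} \label{sec:conclusion}

The last section of~\cite{CS} asks whether a set with few copies of a configuration can be made to avoid it by deleting a small subset. For admissible spherical configurations, a positive answer follows from Lemmas~\ref{lem:removal} and~\ref{lem:counting}. The corresponding lemmas of~\cite{CS} would serve equally well.

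\begin{cor}
For admissible $P \subset \Sph^d$ and $\eps > 0$ there is $\delta > 0$ such that every $A \subseteq \Sph^d$ with $I_P(A) \leq \delta$ has a subset $A'$ which avoids $P$ and satisfies $|A \setminus A'| \leq \eps$.
\end{cor}

\begin{proof}
Otherwise there are counterexamples $A_j$ with $I_P(A_j) \to 0$, and we may assume that $A_j \to f$ weak$^*$. Then $I_P(f) = 0$ by Lemma~\ref{lem:counting}. Lemma~\ref{lem:removal} gives a set $B$ avoiding $P$ with $\lim_j |A_j \setminus B| = \int_{\Sph^d \setminus B} f \leq \eps/2$. For large $j$, the subset $A_j \cap B$ contradicts the choice of $A_j$.
\end{proof}

Taking measures, we see that $I_P(A) \leq \delta$ forces $|A| \leq \m_{\Sph^d}(P) + \eps$. This is the spherical Supersaturation Theorem of~\cite{CS}.

Like the original proofs, ours uses compactness and gives no explicit separation between the scales. It would be interesting to know whether $r$ in Theorem~\ref{thm:two} can be taken polynomial in $\eps$ when $d$ and $\eta$ are fixed.

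Admissibility matters only through (G3). For a non-degenerate simplex with $d+1$ vertices, fixing all but one of them leaves just two positions for the last, so the chord length no longer has a density. Our argument therefore does not address the conjecture of~\cite{CS} that the theorems extend to such simplices, the first case being triangles in the plane.

\end{document}
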